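\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{On the mean curvature term in the regional fractional Sobolev inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of Frank, Jin and Wang for the sharp constant in the regional fractional Sobolev inequality on a curved domain. The same computation shows that the coefficient of the mean curvature in their bound is positive.
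\end{abstract}

\section{Introduction}

Let $1/2<\sigma<1$, $n\ge 2$ and $p=\frac{2n}{n-2\sigma}$. For an open set $\Omega\subset\R^n$, the sharp constant of the regional fractional Sobolev inequality is
\[
S_{n,\sigma}(\Omega):=\inf_{0\not\equiv u\in C_c^\infty(\Omega)}\frac{I_\Omega[u]}{\|u\|_{p}^2},
\qquad\text{where}\quad
I_\Omega[u]:=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y .
\]
It is invariant under isometries and dilations, and it is positive by a theorem of Dyda and Frank \cite{DyFr}. We write $\R^n_+=\{(x',x_n):x_n>0\}$, $B_r=\{|x|<r\}$ and $B_r^+=B_r\cap\R^n_+$, and we let $\mathring H^\sigma(\R^n_+)$ be the completion of $C_c^\infty(\R^n_+)$ with respect to $I_{\R^n_+}$.

Frank, Jin and Xiong \cite{FJX} established the following facts.
\begin{itemize}
\item[(a)] If $n\ge4\sigma$, then $S_{n,\sigma}(\R^n_+)$ is attained in $\mathring H^\sigma(\R^n_+)$ \cite[Theorems 1 and 2]{FJX}.
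\item[(b)] Every nonnegative minimizer $\Theta$ of $S_{n,\sigma}(\R^n_+)$ satisfies, for some constant $C_0$,
\begin{equation}\label{eq:decay}
\Theta(x)\le C_0\,\frac{x_n^{2\sigma-1}}{(1+|x|)^{n+2\sigma-2}}\le C_0(1+|x|)^{1-n}
\end{equation}
\cite[Proposition 5]{FJX}.
\item[(c)] If $\Omega$ is bounded with $C^1$ boundary and $S_{n,\sigma}(\Omega)<S_{n,\sigma}(\R^n_+)$, then $S_{n,\sigma}(\Omega)$ is attained \cite[Theorem 4]{FJX}.
\end{itemize}
They verified the strict inequality in (c) for certain subsets of $\R^n_+$ with a flat piece of boundary. Fall and Temgoua \cite{FT} obtained it for any given bounded Lipschitz domain once $\sigma$ is close enough to $1/2$.

The effect of curvature was studied by Frank, Jin and Wang \cite{FJW}. Our purpose is to give a short proof of their main theorem, using only (a) and (b).

From now on $n\ge4\sigma$, so that $n\ge3$. For each such $n$ and $\sigma$ we fix an arbitrary minimizer $\Theta$ of $S_{n,\sigma}(\R^n_+)$ with $\|\Theta\|_p=1$, and we count dependence on $\Theta$ as dependence on $n$ and $\sigma$. Put
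\begin{equation}\label{eq:Gamma}
\Gamma_0:=\iint_{\R^n_+\times\R^n_+}\frac{(x_n-y_n)(|x'|^2-|y'|^2)(\Theta(x)-\Theta(y))^2}{|x-y|^{n+2\sigma+2}}\,\ud x\,\ud y .
\end{equation}
As usual, $\partial\Omega$ is called $C^k$ near $a$ if, after a rigid motion taking $a$ to $0$, the set $\Omega$ coincides near $0$ with $\{x_n>h(x')\}$, where
\begin{equation}\label{eq:graph}
h\in C^k,\qquad h(x')=\frac12\sum_{i=1}^{n-1}\alpha_ix_i^2+o(|x'|^2).
\end{equation}
The mean curvature is $H(a)=\frac1{n-1}\sum_i\alpha_i$. It is positive for a ball.

\begin{thm}\label{thm:main}
Let $1/2<\sigma<1$ and $n\ge4\sigma$. Then the integral \eqref{eq:Gamma} converges absolutely. If $\Omega\subset\R^n$ is open and $\partial\Omega$ is $C^3$ near a point $a\in\partial\Omega$, then there is $C=C(n,\sigma,\Omega,a)$ such that
\[
S_{n,\sigma}(\Omega)\le S_{n,\sigma}(\R^n_+)-\frac{n+2\sigma}{2}\,\frac{\Gamma_0H(a)}{\lambda}+C\lambda^{-2\sigma}
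\]
for all large $\lambda$. In particular, $S_{n,\sigma}(\Omega)\le S_{n,\sigma}(\R^n_+)$.
\end{thm}

This is \cite[Theorem 1.1]{FJW}, where it is assumed that $n\ge4$ and that $\Theta$ is radial in $x'$. Their second result on sharp constants concerns nearly flat domains. It also has a short proof, in the following form.

\begin{thm}\label{thm:flat}
Let $1/2<\sigma<1$, $n\ge4\sigma$ and $\delta_0,R_0>0$. There is $\va=\va(n,\sigma,\delta_0,R_0)>0$ with the following property. Let $h:\R^{n-1}\to\R$ vanish at $0$ and have Lipschitz constant at most $\va$ on $\{|x'|<R_0\}$, and let $\mathscr R=\{x_n>h(x')\}$. Then $S_{n,\sigma}(\Omega)<S_{n,\sigma}(\R^n_+)$ for every open set $\Omega$ with
\[
B_{\delta_0}\cap\mathscr R\subset\Omega\subset\{|x'|<R_0\}\cap\mathscr R .
\]
\end{thm}

In \cite[Theorem 1.2]{FJW} one has $h=\frac12\sum\alpha_ix_i^2+g(x')|x'|^2$ with $g(0)=0$, $|\alpha_i|\le\va_0$ and $|\nabla g|\le\va_0$. Then $|\nabla h|\le(R_0+3R_0^2)\va_0$ for $|x'|<R_0$, so that theorem is included.

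The sign of $\Gamma_0$ was left open in \cite{FJW} and, to our knowledge, has not been determined since. Our proof of Theorem \ref{thm:main} yields it with little extra work.

\begin{thm}\label{thm:sign}
Let $1/2<\sigma<1$, $n\ge4\sigma$ and $A=\int_{\R^{n-1}}(1+|z'|^2)^{-\frac{n+2\sigma}2}\,\ud z'$. Then
\[
\Gamma_0=\frac{2(n-2\sigma)A}{(n+2\sigma)(2\sigma-1)}\int_{\R^n_+}x_n^{1-2\sigma}\,\Theta^2\,\ud x>0 .
\]
\end{thm}

\begin{cor}\label{cor}
Let $1/2<\sigma<1$ and $n\ge4\sigma$. If $\partial\Omega$ is $C^2$ near a point $a$ with $H(a)>0$, then $S_{n,\sigma}(\Omega)<S_{n,\sigma}(\R^n_+)$. For every bounded open set with $C^2$ boundary, this strict inequality holds and $S_{n,\sigma}(\Omega)$ is attained.
\end{cor}

As in \cite{FJX,FJW}, the test function is a concentrated copy of $\Theta$, moved into $\Omega$ by a boundary chart. The proof in \cite{FJW} needs the radial symmetry of $\Theta$, a gradient bound taken from the boundary Schauder theory of \cite{FRO}, a region-by-region estimate of weighted double integrals, and estimates for the errors caused by a cut-off function. We avoid all four, as follows.
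\begin{itemize}
\item We replace the cut-off by the truncation $(\Theta-t)_+$. It has compact support and its increments are no larger than those of $\Theta$, so it produces no error in the energy.
\item We bound all Taylor remainders and tails of the energy by the single weight $\min\{|x|^2,|x|\}$. Its integral is estimated by testing the Euler--Lagrange equation once.
\item We average over the labellings of the principal directions, which makes the symmetry of $\Theta$ unnecessary.
\end{itemize}
Several of these tools are borrowed. Truncating an unknown extremal in its range is a device used for the fractional $p$-Laplacian by Mosconi, Perera, Squassina and Yang \cite{MPSY}. Proposition \ref{prop:weight} is a nonlocal Caccioppoli inequality, proved in the standard way (compare \cite{DKP}). The function $\ell_X$ in Section \ref{sec3} gives the deformation kernel of Djitte, Fall and Weth \cite{DFW}. Theorem \ref{thm:sign} is an identity of Pohozaev type, and the use of such identities to identify a curvature term is familiar from the local Hardy--Sobolev problem \cite{GR}.

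Section \ref{sec2} contains the weighted estimate. Theorems \ref{thm:main} and \ref{thm:flat} are proved in Section \ref{sec3}. Section \ref{sec4}, which is not needed for them, proves Theorem \ref{thm:sign} and Corollary \ref{cor}.

\section{A weighted energy estimate}\label{sec2}

Write $S=S_{n,\sigma}(\R^n_+)$ and $\delta f=f(x)-f(y)$. Unless a domain is indicated, integrals are over $\R^n_+$ or $\R^n_+\times\R^n_+$. We use the symmetric measures
\[
\ud\nu=\frac{\ud x\,\ud y}{|x-y|^{n+2\sigma}},\qquad \ud\mu=(\delta\Theta)^2\,\ud\nu ,
\]
so that $\mu$ has total mass $S$. We also set
\[
W(x)=\min\{|x|^2,|x|\},\qquad \kappa=\int_{\R^n}\frac{W(z)}{|z|^{n+2\sigma}}\,\ud z .
\]
The constant $\kappa$ is finite because $1<2\sigma<2$.

If $v$ is bounded, has compact support in $\Omega$ and satisfies $I_\Omega[v]<\infty$, then its extension by zero lies in $H^\sigma(\R^n)$. By mollification, such a $v$ is an admissible test function for $S_{n,\sigma}(\Omega)$, and it belongs to $\mathring H^\sigma(\R^n_+)$ when $\Omega=\R^n_+$.

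The minimizer $\Theta$ does not change sign, since otherwise $|\Theta|$ would have smaller energy. We may therefore assume $\Theta\ge0$. Its Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\iint\delta\Theta\,\delta\psi\,\ud\nu=S\int\Theta^{p-1}\psi\,\ud x\qquad\text{for all }\psi\in\mathring H^\sigma(\R^n_+).
\end{equation}
Since $n\ge3$ and $n-1>n-2\sigma$, the bound \eqref{eq:decay} shows that
\[
\Theta^2,\quad\Theta^{p-1},\quad|x|^2\Theta^p\quad\text{are integrable on }\R^n_+ .
\]
For $R\ge1$ let $u_R=(\Theta-C_0R^{1-n})_+$. By \eqref{eq:decay}, $u_R(x)>0$ forces $|x|<R-1$ and $x_n^{2\sigma-1}>R^{1-n}$. Hence $u_R$ has compact support in $B_R^+$. Moreover, $u_R\uparrow\Theta$ as $R\to\infty$, and
\begin{equation}\label{eq:trunc}
|\delta u_R|\le|\delta\Theta|,\qquad
\int(\Theta^p-u_R^p)\,\ud x\le pC_0R^{1-n}\int\Theta^{p-1}\,\ud x\le CR^{-2}.
\end{equation}

Let $w$ be bounded and Lipschitz. Then $|\delta(wu_R)|\le\|w\|_\infty|\delta\Theta|+\Theta(y)|\delta w|$, and the right side is in $L^2(\nu)$ because $(\delta w)^2\le CW(x-y)$. Thus we may take $\psi=wu_R$ in \eqref{eq:EL} and let $R\to\infty$ by dominated convergence. Since
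$\delta\Theta\,\delta(w\Theta)=\frac12(w(x)+w(y))(\delta\Theta)^2+\frac12\delta w\,\delta(\Theta^2)$, the result is
\begin{equation}\label{eq:test}
\iint w(x)\,\ud\mu=S\int w\,\Theta^p\,\ud x-\frac12\iint\delta w\,\delta(\Theta^2)\,\ud\nu .
\end{equation}

\begin{prop}\label{prop:weight}
For all $\lambda\ge1$,
\[
\iint W(x/\lambda)\,\ud\mu\le C(n,\sigma)\,\lambda^{-2\sigma}.
\]
In particular, $\iint(|x|+|y|)\,\ud\mu<\infty$.
\end{prop}

\begin{proof}
For $M>0$ let $\phi(x)=\min\{W(x/\lambda)^{1/2},M\}$ and $w=\phi^2$. The function $s\mapsto\min\{s,\sqrt s\}$ is increasing and subadditive, so $(\delta\phi)^2\le W((x-y)/\lambda)$. In particular, $w$ is bounded and Lipschitz. By the inequality $\frac12ab\le\frac18a^2+\frac12b^2$,
\begin{align*}
\tfrac12|\delta w\,\delta(\Theta^2)|
&=\tfrac12(\phi(x)+\phi(y))|\delta\Theta|\cdot(\Theta(x)+\Theta(y))|\delta\phi|\\
&\le\tfrac14(w(x)+w(y))(\delta\Theta)^2+(\Theta(x)^2+\Theta(y)^2)\,W((x-y)/\lambda).
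\end{align*}
Insert this in \eqref{eq:test}, absorb the first term in the left side, and use $w\le|x|^2/\lambda^2$. This gives
\[
\frac12\iint w(x)\,\ud\mu\le S\lambda^{-2}\int|x|^2\Theta^p\,\ud x+2\kappa\lambda^{-2\sigma}\int\Theta^2\,\ud x .
\]
Now let $M\to\infty$. The last assertion follows from the case $\lambda=1$, since $|x|\le1+W(x)$.
\end{proof}

\section{Upper bounds for the sharp constants}\label{sec3}

Let $X$ be a vector field on $\R^n$ whose components are homogeneous quadratic polynomials. Define
\begin{align*}
\ell_X(x,y)&=\dv X(x)+\dv X(y)-(n+2\sigma)\frac{(x-y)\cdot\delta X}{|x-y|^2},\\
L(X)&=\iint\ell_X\,\ud\mu-\frac{2S}{p}\int\Theta^p\,\dv X\,\ud x .
\end{align*}
We have $|\delta X|\le C(|x|+|y|)|x-y|$, and hence $|\ell_X|\le C(|x|+|y|)$. By Proposition \ref{prop:weight}, the integrals in $L(X)$ converge absolutely. Note that $L$ is linear, and that $\ell_X$ is homogeneous of degree one.

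\begin{prop}\label{prop:chart}
Let $\Omega\subset\R^n$ be open, and let $\Psi(x)=x+X(x)+O(|x|^3)$ be a $C^3$ map defined near $0$. Suppose that, for small $|x|$, one has $\Psi(x)\in\Omega$ if and only if $x_n>0$. Then, for all large $\lambda$ and with $C$ independent of $\lambda$,
\[
S_{n,\sigma}(\Omega)\le S+\frac{L(X)}{\lambda}+C\lambda^{-2\sigma}.
\]
\end{prop}

\begin{proof}
Fix $r\le1/2$ so small that the hypotheses hold on $\overline{B_{2r}}$ and $\|D\Psi-\mathrm{Id}\|\le1/2$ there. Then $\Psi$ is a diffeomorphism of $B_{2r}$ onto an open set $V$, and $\Omega\cap V=\Psi(B_{2r}^+)$. For distinct $x,y\in B_{2r}$ put
\[
J(x)=\det D\Psi(x),\qquad
\rho(x,y)=J(x)J(y)\left(\frac{|x-y|}{|\Psi(x)-\Psi(y)|}\right)^{n+2\sigma},
\]
and extend $J$ and $\rho$ by zero. We claim that, for all distinct $x,y\in\R^n$,
\begin{equation}\label{eq:taylor}
|J(x)-1-\dv X(x)|\le CW(x),\qquad|\rho(x,y)-1-\ell_X(x,y)|\le C\big(W(x)+W(y)\big).
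\end{equation}
On $B_{2r}$ we have $W(x)=|x|^2$ and $D\Psi=\mathrm{Id}+DX+O(|x|^2)$. This gives the first bound there. Integrating along the segment from $y$ to $x$, it also gives
\[
\frac{|\Psi(x)-\Psi(y)|^2}{|x-y|^2}=1+2\,\frac{(x-y)\cdot\delta X}{|x-y|^2}+O(|x|^2+|y|^2).
\]
The left side is at least $1/4$. Raising it to the power $-\frac{n+2\sigma}2$ and multiplying by $J(x)J(y)$, we obtain the second bound on $B_{2r}\times B_{2r}$. Outside these sets, \eqref{eq:taylor} holds because $\dv X$ and $\ell_X$ grow at most linearly, while $1+|x|\le CW(x)$ for $|x|\ge2r$.

Let $u=u_{r\lambda}$. Define $v$ by $v(\Psi(x))=\lambda^{\frac{n-2\sigma}2}u(\lambda x)$ for $x\in B_{2r}^+$, and $v=0$ elsewhere. The support of $v$ is a compact subset of $\Psi(B_r^+)\subset\Omega$. Its distance from $\R^n\setminus V$ is therefore bounded below independently of $\lambda$. Changing variables, we get
\[
I_\Omega[v]\le I_{\Omega\cap V}[v]+C\int_\Omega v^2\,\ud x
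\le\iint\rho(x/\lambda,y/\lambda)\,(\delta u)^2\,\ud\nu+C\lambda^{-2\sigma}\int\Theta^2\,\ud x .
\]
Since $\rho\ge0$, we may replace $(\delta u)^2\,\ud\nu$ by $\ud\mu$. Then \eqref{eq:taylor} and Proposition \ref{prop:weight} give
\[
I_\Omega[v]\le S+\frac1\lambda\iint\ell_X\,\ud\mu+C\lambda^{-2\sigma}.
\]
Next, by \eqref{eq:trunc}, \eqref{eq:taylor} and the integrability of $|x|^2\Theta^p$,
\[
\int_\Omega v^p\,\ud x=\int J(x/\lambda)\,u^p\,\ud x\ge1+\frac1\lambda\int\Theta^p\,\dv X\,\ud x-C\lambda^{-2}.
\]
Inserting the last two estimates in $S_{n,\sigma}(\Omega)\le I_\Omega[v]/\|v\|_p^2$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a quadratic form $q(x')$ the field $q\,e_n$ is divergence free, so
\[
L(q\,e_n)=-(n+2\sigma)\iint\frac{(x_n-y_n)(q(x')-q(y'))}{|x-y|^2}\,\ud\mu .
\]
In particular, the integral \eqref{eq:Gamma} converges absolutely, and
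\begin{equation}\label{eq:LGamma}
L\big(\tfrac12|x'|^2e_n\big)=-\frac{n+2\sigma}2\,\Gamma_0 .
\end{equation}
In the coordinates \eqref{eq:graph}, Proposition \ref{prop:chart} applies to $\Psi(x)=x+h(x')e_n$ and gives
\[
S_{n,\sigma}(\Omega)\le S+\frac{L(q\,e_n)}\lambda+C\lambda^{-2\sigma},\qquad q(x')=\frac12\sum_{i=1}^{n-1}\alpha_ix_i^2 .
\]
Permuting the first $n-1$ coordinates of $\Omega$ does not change $S_{n,\sigma}(\Omega)$. Hence the same inequality holds for each of the $n-1$ cyclic permutations of $\alpha_1,\dots,\alpha_{n-1}$. The average of the corresponding forms $q$ is $\frac12H(a)|x'|^2$. Averaging the inequalities and using the linearity of $L$ and \eqref{eq:LGamma}, we obtain the asserted bound. Letting $\lambda\to\infty$ gives $S_{n,\sigma}(\Omega)\le S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Let $r=\frac12\min\{\delta_0,R_0\}$ and $Z=\{x\in\R^n_+:|x'|<R_0\}$. The function $f(x)=\lambda^{\frac{n-2\sigma}2}u_{r\lambda}(\lambda x)$ has compact support in $B_r^+$. By \eqref{eq:trunc}, we have $\|f\|_p^p\ge1-C\lambda^{-2}$ and
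\[
I_Z[f]=I_{\R^n_+}[f]-2\int_{B_r^+}f(x)^2\int_{\R^n_+\setminus Z}\frac{\ud y}{|x-y|^{n+2\sigma}}\,\ud x
\le S-c\lambda^{-2\sigma}\int u_{r\lambda}^2\,\ud x
\]
with $c>0$. The last integral tends to $\int\Theta^2>0$, and $2\sigma<2$. So we can fix $\lambda$, depending only on $n,\sigma,\delta_0,R_0$, such that $Q:=I_Z[f]/\|f\|_p^2<S$.

Let $\va<1$. The map $\Psi(x)=x+h(x')e_n$ is a measure preserving homeomorphism of $Z$ onto $\{|x'|<R_0\}\cap\mathscr R$. It satisfies $|\Psi(x)|\le2|x|$ and $|\Psi(x)-\Psi(y)|\ge(1-\va)|x-y|$. Hence $f\circ\Psi^{-1}$ has compact support in $\Omega$, and $\Omega\subset\Psi(Z)$. It follows that $S_{n,\sigma}(\Omega)\le(1-\va)^{-n-2\sigma}Q$, which is less than $S$ for small $\va$.
\end{proof}

\begin{rem}\label{rem:C2}
Suppose that $\Psi=x+X(x)+o(|x|^2)$ is only $C^2$. Then the left sides in \eqref{eq:taylor} are $O(|x|)$ and $O(|x|+|y|)$ everywhere, and they are $o(|x|)$ and $o(|x|+|y|)$ at the origin. Since $\iint(|x|+|y|)\,\ud\mu<\infty$, dominated convergence gives Proposition \ref{prop:chart} with $o(1/\lambda)$ in place of $C\lambda^{-2\sigma}$. With this change, Theorem \ref{thm:main} holds for $C^2$ boundaries.
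\end{rem}

\begin{rem}
We have not used a minimizer that is radial in $x'$, as in the formulation of \cite{FJW}. For completeness, here is their argument, which follows \cite{AL}, that one exists. Replace each slice $\Theta(\cdot,x_n)\in L^2(\R^{n-1})$ by its symmetric decreasing rearrangement. For $x_n\ne y_n$, the kernel is an integrable, symmetric decreasing function of $x'-y'$. Expanding $(\delta\Theta)^2$ and applying the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} shows that the energy does not increase. The $L^p$ norm and the bound \eqref{eq:decay} are preserved. So the new function is the limit in $\mathring H^\sigma(\R^n_+)$ of its truncations, and it is a minimizer.
\end{rem}

\section{The sign of the curvature term}\label{sec4}

The idea is that $\frac12|x'|^2e_n$ differs from a conformal vector field by a field tangent to $\partial\R^n_+$, and that $L$ vanishes on the latter by minimality.

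\begin{proof}[Proof of Theorem \ref{thm:sign}]
Write $\frac12|x'|^2e_n=K+Y$, where
\[
K(x)=\tfrac12|x|^2e_n-x_nx,\qquad Y(x)=(x_nx',\tfrac12x_n^2).
\]
Near the origin, the maps $x\mapsto x\pm Y(x)$ preserve the sign of $x_n$. Proposition \ref{prop:chart} with $\Omega=\R^n_+$ gives $0\le\pm L(Y)/\lambda+C\lambda^{-2\sigma}$ for large $\lambda$. Since $2\sigma>1$, this forces $L(Y)=0$. By \eqref{eq:LGamma},
\begin{equation}\label{eq:LK}
-\frac{n+2\sigma}2\,\Gamma_0=L(K).
\end{equation}

Direct computation gives $\dv K=-nx_n$ and $(x-y)\cdot\delta K=-\frac12(x_n+y_n)|x-y|^2$. Hence $\ell_K=-\frac{n-2\sigma}2(x_n+y_n)$, and
\[
\frac{L(K)}{n-2\sigma}=S\int x_n\Theta^p\,\ud x-\iint x_n\,\ud\mu=\frac12\iint(x_n-y_n)\,\delta(\Theta^2)\,\ud\nu .
\]
The second equality is \eqref{eq:test} with $w=\min\{x_n,M\}$, in the limit $M\to\infty$. The passage to the limit is justified by the bound
\[
|x-y|\,|\delta(\Theta^2)|\le(\delta\Theta)^2+(\Theta(x)^2+\Theta(y)^2)\,W(x-y),
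\]
which is checked separately for $|x-y|\le1$ and $|x-y|\ge1$, and whose right side is in $L^1(\nu)$.

Restrict the last double integral to $|x_n-y_n|>\eta$, where $\eta>0$. There the terms containing $\Theta(x)^2$ and $\Theta(y)^2$ are separately integrable, and they contribute equally. Integrating in $y'$ and putting $s=y_n-x_n$, we obtain
\begin{align*}
\frac12\iint_{|x_n-y_n|>\eta}(x_n-y_n)\,\delta(\Theta^2)\,\ud\nu
&=-A\int\Theta(x)^2\int_{s>-x_n,\ |s|>\eta}\frac{s\,\ud s}{|s|^{1+2\sigma}}\,\ud x\\
&=-\frac{A}{2\sigma-1}\int\Theta^2\max\{x_n,\eta\}^{1-2\sigma}\,\ud x .
\end{align*}
Let $\eta\to0$, using dominated convergence on the left and monotone convergence on the right. This gives
\[
L(K)=-\frac{(n-2\sigma)A}{2\sigma-1}\int x_n^{1-2\sigma}\,\Theta^2\,\ud x ,
\]
and the theorem follows from \eqref{eq:LK}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorem \ref{thm:sign} and Remark \ref{rem:C2} by taking $\lambda$ large. If $\Omega$ is bounded with $C^2$ boundary, then all principal curvatures are positive at a point of $\overline\Omega$ farthest from the origin. Hence $S_{n,\sigma}(\Omega)<S_{n,\sigma}(\R^n_+)$, and a minimizer exists by (c).
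\end{proof}

\end{document}
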